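\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\GG}{\mathbb{G}_u}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RDP}{\mathrm{RDP}}

\title{A Morita-equivalence for ordered groups\\ with interpolation and strong unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caramello and Russo proved that the theories of MV-algebras and of abelian $\ell$-groups with strong unit are Morita-equivalent. We remove commutativity, the lattice structure and the two-sided invariance of the order at the same time. The theory of left partially ordered groups with Riesz interpolation and a normal strong unit is Morita-equivalent, through the unit interval, to a finitely axiomatized regular theory of partial monoids. The equivalence is new already for set-based models, and no weaker regular condition on the order can replace interpolation. As a consequence, every pseudo effect algebra with the weak Riesz decomposition property is the unit interval of a partially ordered group, which answers a question of Dvure\v{c}enskij. We also show that the full Riesz decomposition property need not pass from the interval to the group.
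\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the reconstruction of an ordered group from its unit interval, regarded as a relation between two geometric theories in the sense of Caramello's programme of toposes as bridges \cite{Car}. Our aim is to determine which hypotheses on the order this reconstruction needs.

In 1986 Mundici \cite{Mu} showed that the functor $\Gamma$ sending an abelian $\ell$-group with strong unit to its unit interval is an equivalence onto the category of MV-algebras. Caramello and Russo \cite{CR} proved that this holds naturally in every Grothendieck topos, so that the two theories have the same classifying topos. They later obtained similar results for perfect and for local MV-algebras \cite{CR2,CR3}.

For set-based models, Mundici's hypotheses have been weakened in several ways. Ravindran \cite{Rav} treated abelian groups with Riesz interpolation, and Dvure\v{c}enskij \cite{Dv02} non-abelian $\ell$-groups. Dvure\v{c}enskij and Vetterlein \cite{DV1,DV2} introduced pseudo effect algebras, together with a strict hierarchy of Riesz properties
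\[
\RDP_2\Rightarrow\RDP_1\Rightarrow\RDP\Rightarrow\RDP_0\Rightarrow\text{interpolation}.
\]
They unified the two preceding results by proving that $\Gamma$ is an equivalence between unital partially ordered groups with $\RDP_1$ and pseudo effect algebras with $\RDP_1$. Whether every pseudo effect algebra with $\RDP$ is an interval in a unital partially ordered group is recorded as unknown in the introduction of \cite{Dv10}. Orders invariant on one side only are treated, under a lattice hypothesis, in the theory of Garside germs \cite{BDM,Gar} and in Rump's work on right $\ell$-groups \cite{Ru1,Ru2}, which covers orthomodular lattices. There are also versions for commutative $\ell$-monoids \cite{Ab} and topological versions \cite{JY}; these go in directions which we do not pursue.

We prove that the last and weakest property of the hierarchy is enough. Consider groups with a left-invariant partial order, a strong unit normalizing the positive cone, and interpolation. Their theory is Morita-equivalent to a regular theory of partial monoids with finitely many axioms (Theorem \ref{main}). The theorem of Caramello and Russo is the abelian lattice-ordered case. To our knowledge the result is new even in $\Set$, where the earlier theorems for groups assume either a lattice order or $\RDP_1$.

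The hypothesis is optimal in a precise sense. If a regular condition on bounded posets does not imply interpolation, then it is satisfied by an effect algebra with sixteen elements which embeds in no group (Theorem \ref{optimal}).

We also settle the two intermediate levels of the hierarchy. The pseudo effect algebras with $\RDP_0$ are exactly the unit intervals of unital partially ordered groups with interpolation (Theorem \ref{rdpzero}), so the question in \cite{Dv10} has a positive answer. For $\RDP$, however, the expected equivalence is false: some pseudo effect algebra with $\RDP$ is not the unit interval of any group with $\RDP$, and the class of such intervals is not finitely axiomatizable (Theorem \ref{rdp}).

Sections \ref{s:term} and \ref{s:ax} contain our conventions and the two theories. In section \ref{s:gen} we construct the two functors, prove that they form a Morita-equivalence, and establish optimality. Section \ref{s:app} derives the applications. The few facts of topos theory that we use are listed in section \ref{s:back}.

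\section{Terminology and notation}\label{s:term}

By a topos we mean a Grothendieck topos. Groups and partial monoids are written multiplicatively, so that $1$ is the \emph{least} element of a unit interval and $u$ the greatest. We use the following symbols:
\begin{itemize}
\item[-] $\II$, theory of interpolation algebras;
\item[-] $\GG$, theory of unital left po-groups with interpolation;
\item[-] $\mathbb{T}\text{-mod}(\mathscr{E})$, category of models of a theory $\mathbb T$ in a topos $\mathscr{E}$;
\item[-] $G^+$, positive cone $\{x\mid 1\le x\}$ of an ordered group $G$;
\item[-] $a,b\le c,d$, conjunction of $a\le c$, $a\le d$, $b\le c$ and $b\le d$.
\end{itemize}
A partial order has \emph{interpolation} if it satisfies the sequent
\[
x,y\le s,t\ \vdash\ (\exists z)(x,y\le z\le s,t).
\]
The context of a sequent is always the list of its free variables.

Sections \ref{s:known}, \ref{s:opt} and \ref{s:rdp} are about set-based models. All the other arguments take place in the internal language of an arbitrary topos. They use neither excluded middle nor the axiom of choice.

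\section{Axiomatizations}\label{s:ax}

\subsection{Theory of interpolation algebras $\II$}

The signature of $\II$ has one sort, constants $1$ and $u$, unary function symbols $(\cdot)^\sim$ and $(\cdot)^-$, and a ternary relation symbol $S$. We read $S(x,y,z)$ as `$xy$ is defined and equals $z$', and write $x\le y$ for $(\exists z)S(x,z,y)$. The axioms are:
\begin{itemize}
\item[(I1)] $S(x,y,z)\wedge S(x,y,z')\vdash z=z'$;
\item[(I2)] $\top\vdash S(1,x,x)\wedge S(x,1,x)$;
\item[(I3)] $(\exists v)(S(x,y,v)\wedge S(v,z,t))\dashv\vdash(\exists w)(S(y,z,w)\wedge S(x,w,t))$;
\item[(I4)] $S(x,y,u)\dashv\vdash y=x^\sim$ \ and \ $S(x,y,u)\dashv\vdash x=y^-$;
\item[(I5)] $S(x,y,1)\vdash x=1\wedge y=1$;
\item[(I6)] interpolation for $\le$.
\end{itemize}
All of them are regular sequents.

\begin{definition}
A \emph{complemented partial monoid} is a model of (I1)--(I5). An \emph{interpolation algebra} is a model of $\II$.
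\end{definition}

An equation between partial products includes the assertion that they are defined. MV-algebras and orthomodular lattices, with the partial sum of orthogonal elements, are interpolation algebras.

\begin{lemma}\label{basic}
In a complemented partial monoid $E$:
\begin{enumerate}[(a)]
\item the product is cancellative on both sides, and $\le$ is a partial order with least element $1$ and greatest element $u$;
\item $ab$ is defined if and only if $b\le a^\sim$;
\item the map $\tau(a)=a^{\sim\sim}$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $ab=ac=d$, then $(d^-a)b=u=(d^-a)c$, so $b=c$ by (I4). Right cancellation is symmetric. The relation $\le$ is reflexive and transitive by (I2) and (I3). If $b=ac$ and $a=bd$, then $cd=1$ by cancellation, so $c=1$ and $a=b$. The bounds come from $1a=a$ and $aa^\sim=u$.

(b) If $ab$ is defined, then $a(b(ab)^\sim)=u$, so $b(ab)^\sim=a^\sim$. Conversely, if $bc=a^\sim$, then $a(bc)$ is defined, and hence so is $ab$.

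(c) By (I4), the two complements are mutually inverse, and they exchange $1$ and $u$. By (I3) and (I4), $ab=c$ is equivalent to $bc^\sim=a^\sim$. Three applications of this rule show that $ab=c$ is equivalent to $\tau(a)\tau(b)=\tau(c)$.
\end{proof}

In these terms, the \emph{pseudo effect algebras} of \cite{DV1} are the complemented partial monoids whose left and right divisibility relations agree:
\begin{equation}\tag{P}
S(x,y,z)\vdash(\exists v)(\exists w)(S(v,x,z)\wedge S(y,w,z)).
\end{equation}
\emph{Effect algebras} are the commutative ones. We shall need the following properties from \cite{DV1}.
\begin{itemize}
\item[-] $\RDP_0$: if $a\le bc$, then $a=b'c'$ for some $b'\le b$ and $c'\le c$.
\item[-] $\RDP$: every equality $a_1a_2=b_1b_2$ has a \emph{refinement}, that is, elements $c_{ij}$ with $a_i=c_{i1}c_{i2}$ and $b_j=c_{1j}c_{2j}$ for $i,j=1,2$.
\end{itemize}
The property $\RDP_1$ asks in addition that every element below $c_{12}$ commute with every element below $c_{21}$, and $\RDP_2$ asks that $c_{12}$ and $c_{21}$ have infimum $1$.

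\subsection{Theory of unital left po-groups with interpolation $\GG$}

The signature of $\GG$ is that of groups, with a further constant $u$ and a binary relation symbol $\le$. The axioms are:
\begin{itemize}
\item[(G1)] the axioms of groups and of partial orders;
\item[(G2)] $x\le y\vdash zx\le zy$;
\item[(G3)] $x\le y\dashv\vdash xu\le yu$;
\item[(G4)] $\top\vdash 1\le u$ \ and \ $\top\vdash\bigvee_{n\in\mathbb N}x\le u^n$;
\item[(G5)] interpolation for $\le$.
\end{itemize}

\begin{definition}
A \emph{unital left po-group} is a model of (G1)--(G4). It is a \emph{unital po-group} if it also satisfies $x\le y\vdash xz\le yz$. A unital po-group \emph{has $\RDP$} if its positive cone does.
\end{definition}

In a unital left po-group, $G^+$ is a submonoid, and $x\le y$ if and only if $x^{-1}y\in G^+$. Axiom (G3) says that $uG^+u^{-1}=G^+$, and it is automatic for two-sided orders. Applying (G4) to $x^{-1}$, we see that $xu^n$, and hence also $u^nx$, is positive for all large $n$.

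The models of $\GG$ include all $\ell$-groups with strong unit and all dimension groups with order unit. They also include the braid groups, ordered by the monoid of positive braids, with the half twist as $u$.

\section{Generalization of the Morita-equivalence}\label{s:gen}

\subsection{The known constructions in $\Set$}\label{s:known}

Mundici represents a positive element $x$ by a good sequence, whose first term is $\inf(x,u)$. Dvure\v{c}enskij and Vetterlein use instead a monoid of words, going back to Baer \cite{Baer}, and compare words through refinements; this is where $\RDP_1$ enters. Garside theory studies the same monoid by splitting each element into a greatest first factor, its head, and a tail (\cite{BDM}, \cite[Chapter VI]{Gar}).

With interpolation alone, neither refinements nor heads need exist. We keep the monoid of words and adapt the Garside method: the head and tail of an element are replaced by a directed set containing all its factorizations with first factor in the interval. A related use of interpolation in place of greatest common divisors appears in \cite[Remark 4.3]{DW}.

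\subsection{From models of $\GG$ to models of $\II$}

For a unital left po-group $G$, let $\Gamma(G)=\{x\in G\mid 1\le x\le u\}$. Interpret $S(a,b,c)$ as $ab=c$, and put $a^\sim=a^{-1}u$ and $a^-=ua^{-1}$.

\begin{pro}\label{gamma}
Let $G$ be a unital left po-group.
\begin{enumerate}[(a)]
\item If $x,y\in G^+$ and $xy\le u$, then $x,y\in\Gamma(G)$.
\item $\Gamma(G)$ is a complemented partial monoid, and its order is induced by that of $G$.
\item If $G$ has interpolation, then so does $\Gamma(G)$, and every $x$ with $1\le x\le u^n$ is a product of $n$ elements of $\Gamma(G)$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Write $u=xyz$ with $z\in G^+$. Then $x\le u$. Moreover $yz(u^{-1}xu)=u$, so $y\le u$.

(b) For $a\in\Gamma(G)$, the elements $a^\sim$ and $a^-=ua^\sim u^{-1}$ are positive, so they lie in $\Gamma(G)$ by (a). Axiom (I3) and the assertion about the order also follow from (a). The other axioms are immediate.

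(c) An interpolant between elements of $\Gamma(G)$ lies in $\Gamma(G)$. The second assertion is clear for $n=0$. For $n\ge1$ we have $1,xu^{-1}\le x,u^{n-1}$; let $y$ be an interpolant. Then $1\le y\le u^{n-1}$ and $y\le x\le yu$. Thus $y^{-1}x\in\Gamma(G)$, and we apply induction to $y$.
\end{proof}

Homomorphisms restrict to unit intervals. For each topos $\mathscr E$ we therefore have a functor $\Gamma_{\mathscr E}:\GG\text{-mod}(\mathscr E)\to\II\text{-mod}(\mathscr E)$.

The next lemma is a form of the reversing diagrams of \cite{Gar}. Consider the following condition on a unital left po-group:
\begin{equation}\tag{$\dagger$}
\text{if $a,b\in\Gamma(G)$ and $a,b\le s,t$ in $G$, then $a,b\le c\le s,t$ for some $c\in\Gamma(G)$.}
\end{equation}
It holds in every model of $\GG$: first find $z$ with $a,b\le z\le s,t$, and then $c$ with $a,b\le c\le z,u$.

Write $x\to y$ if $x^{-1}y\in\Gamma(G)$, and call $x^{-1}y$ the \emph{label} of this arrow. A \emph{grid} is a family $(z_{ij})_{0\le i\le p,\,0\le j\le q}$ with arrows from $z_{ij}$ to $z_{i+1,j}$, to $z_{i,j+1}$ and to $z_{i+1,j+1}$, whenever the indices are in range.

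\begin{lemma}\label{grid}
Suppose that $G$ satisfies $(\dagger)$. Let $1=x_0\to\dots\to x_p$ and $1=y_0\to\dots\to y_q$, and let $x_p,y_q\le s,t$. Then there is a grid with $z_{i0}=x_i$, $z_{0j}=y_j$ and $z_{ij}\le s,t$ for all $i,j$.
\end{lemma}

\begin{proof}
Fill the squares one at a time. Suppose that $z=z_{ij}$, $z_{i+1,j}=za$ and $z_{i,j+1}=zb$ have been constructed below $s$ and $t$, with $a,b\in\Gamma(G)$. By $(\dagger)$ there is $c\in\Gamma(G)$ with $a,b\le c\le z^{-1}s,z^{-1}t$. Put $z_{i+1,j+1}=zc$. The new labels $a^{-1}c$ and $b^{-1}c$ lie in $\Gamma(G)$ by Proposition \ref{gamma}(a).
\end{proof}

\subsection{From models of $\II$ to models of $\GG$}

Let $E$ be an interpolation algebra. Let $M=M(E)$ be the monoid with generators $[a]$, for $a\in E$, and relations
\[
[1]=1,\qquad [a][b]=[ab]\quad\text{whenever $ab$ is defined.}
\]
It is a quotient of the free monoid $\coprod_nE^n$. The main task is to show that $M$ is cancellative.

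Define a preorder on $E\times M$ by
\[
(a,m)\sqsubseteq(e,r)\iff e=ac\text{ and }m=[c]r\text{ for some }c\in E.
\]
It has the following two properties.
\begin{itemize}
\item[(F1)] If $(a,m)\sqsubseteq(e,r)$, $a\le z$ and $e=zz'$, then $(a,m)\sqsubseteq(z,[z']r)\sqsubseteq(e,r)$.
\item[(F2)] If $(y,m)\sqsubseteq(z,r)$ and $az$ is defined, then $ay$ is defined and $(ay,m)\sqsubseteq(az,r)$.
\end{itemize}
For (F1), write $z=ay$. By cancellation the element $c$ in the definition is $yz'$, so $m=[y][z']r$. Property (F2) follows from associativity.

An \emph{ideal} is an inhabited, downward closed subset $J$ of $E\times M$ any two of whose elements have an upper bound in $J$. For $a\in E$ and an ideal $J$, let $a*J$ be the downward closure of
\[
\{(ab,m)\mid (b,m)\in J\text{ and $ab$ is defined}\}.
\]

\begin{lemma}\label{action}
The set $a*J$ is an ideal. Moreover $1*J=J$, and $a*(b*J)=(ab)*J$ whenever $ab$ is defined.
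\end{lemma}

\begin{proof}
If $(b,m)\in J$, then $(1,[b]m)\in J$ and $(a,[b]m)\in a*J$. So $a*J$ is inhabited.

Let $(b,m),(b',m')\in J$ with $ab$ and $ab'$ defined, and let $(e,r)\in J$ be an upper bound of them. By Lemma \ref{basic}(b) we have $b,b'\le e,a^\sim$. Take an interpolant $z$ and write $e=zz'$. By (F1), $(z,[z']r)$ belongs to $J$ and is above both pairs. Since $z\le a^\sim$, the product $az$ is defined. By (F2), $(az,[z']r)$ is an upper bound of $(ab,m)$ and $(ab',m')$ in $a*J$. Hence $a*J$ is an ideal.

Clearly $1*J=J$. Suppose that $ab$ is defined. The inclusion $(ab)*J\subseteq a*(b*J)$ follows from associativity. For the converse it suffices to consider a pair $(ay,m)$, where $ay$ is defined and
\[
(y,m)\sqsubseteq(bc,r),\qquad(c,r)\in J.
\]
We have $y,b\le bc,a^\sim$. Take an interpolant $z$, and write $z=bc'$ and $bc=zc''$. Then $c=c'c''$ by cancellation, so $(c',[c'']r)\in J$. By (F1), $(y,m)\sqsubseteq(z,[c'']r)$. The product $az$ is defined and equals $(ab)c'$, so (F2) gives
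\[
(ay,m)\sqsubseteq((ab)c',[c'']r)\in(ab)*J.\qedhere
\]
\end{proof}

\begin{pro}\label{monoid}
Let $a,b\in E$ and $m,n\in M$.
\begin{enumerate}[(a)]
\item If $[a]m=[b]n$, then there are $c,d\in E$ and $r\in M$ such that $ac=bd$ in $E$, $m=[c]r$ and $n=[d]r$.
\item $M$ is left cancellative.
\item The map $[\,\cdot\,]:E\to M$ is injective. If $mn=[a]$, then $m=[x]$ and $n=[y]$ for some $x,y\in E$ with $xy=a$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{action}, the operation $*$ extends to an action of $M$ on the set of ideals. The singleton $J_1=\{(1,1)\}$ is an ideal, by (I5). Put $J_m=m*J_1$. If $(1,m)\in J_m$, then $(a,m)\in J_{[a]m}$, and hence $(1,[a]m)\in J_{[a]m}$. By induction on words, it follows that
\begin{equation}\label{member}
(a,m)\in J_{[a]m}\qquad\text{for all $a\in E$ and $m\in M$.}
\end{equation}

(a) By \eqref{member}, the pairs $(a,m)$ and $(b,n)$ lie in the same ideal. An upper bound of them gives $c$, $d$ and $r$.

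(b) If $a=b$ in (a), then $c=d$ by cancellation in $E$, so $m=n$. Thus every generator can be cancelled on the left.

(c) By \eqref{member} and the definition of $J_1$,
\begin{equation}\label{conical}
[c]r=1\quad\text{implies}\quad c=1\text{ and }r=1.
\end{equation}
Applying (a) with $m=1$, and then \eqref{conical}, we obtain
\begin{equation}\label{divisor}
[a]=[b]n\quad\text{implies}\quad n=[d]\text{ and }a=bd\text{ for some }d\in E.
\end{equation}
When $n=1$, \eqref{conical} forces $d=1$, which proves injectivity.

For the last assertion, use induction on a word representing $m$. The case $m=1$ is trivial. If $m=[b]m'$, then \eqref{divisor} gives $m'n=[d]$ with $a=bd$. By induction $m'=[x']$ and $n=[y]$ with $x'y=d$. Then $a=(bx')y$ and $m=[bx']$.
\end{proof}

From now on we identify $E$ with its image in $M$. The automorphism $\tau$ of Lemma \ref{basic} extends to $M$. For $a\in E$ we have $au=aa^\sim a^{\sim\sim}=u\tau(a)$ in $M$, and therefore
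\begin{equation}\label{twist}
mu=u\tau(m)\qquad(m\in M).
\end{equation}
By left cancellation and the injectivity of $\tau$, the element $u$ can also be cancelled on the right. Furthermore, every $m\in M$ is a left divisor of a power of $u$. This follows by induction on words: if $mm'=u^k$, then
\[
(am)\,m'\tau^k(a^\sim)=au^k\tau^k(a^\sim)=aa^\sim u^k=u^{k+1}.
\]

We now invert $u$. Make $M\times\mathbb N$ into a monoid by
\[
(m,k)(n,l)=(m\tau^k(n),k+l),
\]
and put $(m,k)\approx(n,l)$ if $mu^l=nu^k$. This is the equivalence relation generated by $(m,k)\approx(mu,k+1)$, and it is a congruence by \eqref{twist}. Let $L(E)$ be the quotient.

The map $m\mapsto(m,0)$ embeds $M$ in $L(E)$. The element $u$ is invertible in $L(E)$, and the class of $(m,k)$ is $mu^{-k}$. Since each $m$ is a left divisor of a power of $u$, every element has a right inverse. Hence $L(E)$ is a group. We put $x\le y$ if $x^{-1}y\in M$.

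\begin{pro}\label{unit}
$L(E)$ is a model of $\GG$, and the inclusion of $E$ is an isomorphism $\eta_E:E\to\Gamma(L(E))$.
\end{pro}

\begin{proof}
By Proposition \ref{monoid}(c) and (I5), $mn=1$ in $M$ implies $m=n=1$. So $\le$ is a left-invariant partial order. Axiom (G3) follows from \eqref{twist}. Axiom (G4) holds because $mu^{-k}\le m\le u^l$ for some $l$.

By Proposition \ref{monoid}(c), the left divisors of $u$ in $M$ are exactly the elements of $E$, and an equation $ab=c$ between elements of $E$ holds in $M$ only if it holds in $E$. Hence $\eta_E$ is an isomorphism.

Next we check $(\dagger)$. Let $a,b\in E$ and $a,b\le s,t$. By Proposition \ref{monoid}(a), there are $e,e'\in E$ with $a,b\le e\le s$ and $a,b\le e'\le t$. An interpolant in $E$ between $a,b$ and $e,e'$ is as required.

Finally, let $x,y\le s,t$ in $L(E)$. After multiplying on the left by a power of $u$, we may assume that $x,y\in M$. Both are then reached from $1$ by chains of arrows. The last vertex $z_{pq}$ of the grid given by Lemma \ref{grid} satisfies $x,y\le z_{pq}\le s,t$.
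\end{proof}

A homomorphism $E\to E'$ induces a homomorphism $M(E)\to M(E')$ which preserves $u$ and commutes with $\tau$, and hence a homomorphism $L(E)\to L(E')$. This defines a functor $L_{\mathscr E}:\II\text{-mod}(\mathscr E)\to\GG\text{-mod}(\mathscr E)$, and $\eta$ is natural.

\subsection{Morita-equivalence}

\begin{pro}\label{counit}
For every model $G$ of $\GG$, the inclusion of $\Gamma(G)$ extends to an isomorphism $\varepsilon_G:L(\Gamma(G))\to G$, natural in $G$.
\end{pro}

\begin{proof}
The inclusion induces a monoid homomorphism $\varepsilon:M(\Gamma(G))\to G^+$, which is surjective by Proposition \ref{gamma}(c).

Suppose that $a_1\cdots a_p=b_1\cdots b_q=s$ in $G$, with all factors in $\Gamma(G)$. Apply Lemma \ref{grid} to the two sequences of partial products, with $t=s$. Since $z_{p0}=z_{0q}=s$, we have $z_{pj}=z_{iq}=s$ for all $i,j$. So the two boundary paths from $z_{00}$ to $z_{pq}$ have labels
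\[
(a_1,\dots,a_p,1,\dots,1)\qquad\text{and}\qquad(b_1,\dots,b_q,1,\dots,1).
\]
In each square, the products of the labels along the two sides are defined in $\Gamma(G)$, and both equal the label of the diagonal. Moving one boundary path to the other a square at a time, we get $[a_1]\cdots[a_p]=[b_1]\cdots[b_q]$. Thus $\varepsilon$ is bijective.

Since $\tau(a)=u^{-1}au$ in $G$, the formula $\varepsilon_G(mu^{-k})=\varepsilon(m)u^{-k}$ defines a group homomorphism. In both groups every element is a positive element times a power of $u^{-1}$, and $\varepsilon_G$ restricts to a bijection of the positive cones. It is therefore an isomorphism of ordered groups. Naturality can be checked on $\Gamma(G)$, where it is clear.
\end{proof}

By Propositions \ref{unit} and \ref{counit}, each $\Gamma_{\mathscr E}$ is an equivalence. The structure $\Gamma(G)$ is obtained from $G$ by finite limits, so these equivalences commute, up to canonical isomorphism, with inverse image functors. This completes the proof of our main result.

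\begin{theorem}\label{main}
In every topos $\mathscr E$, the functors $\Gamma_{\mathscr E}$ and $L_{\mathscr E}$ form an equivalence
\[
\GG\text{-}\mathrm{mod}(\mathscr E)\simeq\II\text{-}\mathrm{mod}(\mathscr E),
\]
natural in $\mathscr E$. Thus $\GG$ is Morita-equivalent to the finitely axiomatized regular theory $\II$.
\end{theorem}

\begin{remarks}\label{rem}
\begin{enumerate}[(a)]
\item For fixed $p$ and $q$, the relation `$a_1\cdots a_p=b_1\cdots b_q$ in $L(E)$' is defined in $E$ by a regular formula. By the proof of Proposition \ref{counit}, it holds exactly when the edges of a $p\times q$ rectangle can be labelled in $E$, with the boundary labels displayed there, so that the two products around each square are defined and equal.
\item For a topological space $X$, the theorem gives an equivalence between sheaves of structures on $X$ whose stalks are models of $\GG$ and sheaves of structures whose stalks are interpolation algebras. Interpolation is not required of the sets of sections.
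\end{enumerate}
\end{remarks}

\subsection{Optimality of the interpolation axiom}\label{s:opt}

One would like to drop (I6), or at least to replace it by a weaker condition on the order. The models of a regular theory in the language of bounded posets are closed under products and retracts, where maps are monotone and preserve the bounds. We show that, among classes with these closure properties, interpolation is the exact limit. The retraction argument is in the spirit of the order varieties of Duffus and Rival \cite{DR}.

For $n\ge2$, let $B_n$ be the poset consisting of a least element $\bot$, $n$ atoms, $n$ coatoms and a greatest element $\top$, with every atom strictly below every coatom.

\begin{lemma}\label{fano}
There is an effect algebra $F$, with underlying poset $B_7$, which has no injective product-preserving map to a group.
\end{lemma}

\begin{proof}
For distinct points $p,q$ of the Fano plane, let $p\circ q$ be the third point of their line, and put $p\circ p=p$. The relation $r=p\circ q$ is invariant under all permutations of $p,q,r$. Let $F$ consist of $1$, $u$, the seven points $p$ and seven symbols $p'$. The defined products are
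\[
1x=x1=x,\qquad pp'=p'p=u,\qquad pq=(p\circ q)'.
\]
If $x,y,z\ne1$, then each of $(xy)z$ and $x(yz)$ is defined exactly when $x,y,z$ are points with $z=x\circ y$, and then it equals $u$. This gives (I3). The other axioms of effect algebras are clear. Since $p(p\circ q)=q'$, the underlying poset is $B_7$.

Let $h$ be a product-preserving map from $F$ to a group. The seven elements $h(p)$ commute; let $\sigma$ be their product. We have $h(p)^3=h(u)$, and $h(p)h(q)h(r)=h(u)$ for every line $\{p,q,r\}$. Multiplying over the three lines through $p$ gives $h(p)^2\sigma=h(u)^3$. Thus $h(p)^2$ and $h(p)^3$ are independent of $p$, and so is $h(p)$.
\end{proof}

\begin{lemma}\label{retract}
Let $B_n$ be a subposet of a bounded poset $Q$, with the same bounds. Suppose that no element of $Q$ is above two distinct atoms of $B_n$ and below two distinct coatoms of $B_n$. Then $B_n$ is a retract of $Q$.
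\end{lemma}

\begin{proof}
Atoms and coatoms will be those of $B_n$. Put $r(x)=\bot$ if $x$ is above no atom, and $r(x)=a$ if $a$ is the only atom below $x$. If $x$ is above at least two atoms, there is at most one coatom above $x$; let $r(x)$ be this coatom if it exists, and $\top$ otherwise. Then $r$ is the identity on $B_n$.

Let $x\le y$. If $r(x)$ is an atom, then $r(y)$ is that atom, a coatom or $\top$. If $x$ is above two atoms, then so is $y$, and either $r(y)=\top$ or $r(y)$ is a coatom above $x$, in which case $r(y)=r(x)$. So $r$ is monotone.
\end{proof}

\begin{theorem}\label{optimal}
Let $\mathcal K$ be a class of bounded posets closed under finite products and retracts. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item every member of $\mathcal K$ has interpolation;
\item every complemented partial monoid whose poset is in $\mathcal K$ is isomorphic to $\Gamma(G)$ for some unital left po-group $G$;
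\item every finite effect algebra whose poset is in $\mathcal K$ has an injective product-preserving map to a group.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails. By Lemma \ref{fano}, it is enough to show that $B_7\in\mathcal K$.

Take $Q\in\mathcal K$ and $a,b\le c,d$ in $Q$ with no interpolant. Then $a,b$ are incomparable, and so are $c,d$. Together with the bounds, these elements form a copy of $B_2$ to which Lemma \ref{retract} applies. Hence $B_2\in\mathcal K$.

Let $(W_i)$ be the finite family of copies of $B_2$ in $B_7$ obtained by choosing two atoms and two coatoms. Lemma \ref{retract} gives retractions $r_i:B_7\to W_i$. Any two elements of $B_7$ lie in a common $W_i$, so $f=(r_i):B_7\to\prod_iW_i$ is an order embedding, and it preserves the bounds.

Suppose that $f(a),f(b)\le z\le f(c),f(d)$ for distinct atoms $a,b$ and distinct coatoms $c,d$. The coordinate of $z$ in the copy $\{\bot,a,b,c,d,\top\}$ would be an interpolant in that copy, which is impossible. By Lemma \ref{retract}, $B_7$ is a retract of $\prod_iW_i\in\mathcal K$.
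\end{proof}

\section{Applications}\label{s:app}

By Caramello's duality theorem (section \ref{s:back}), Theorem \ref{main} gives a bijection between the quotients of $\II$ and those of $\GG$. We identify the quotients which arise from two-sided orders and from the Riesz decomposition properties, and we treat the expansion by lattice operations.

\subsection{Pseudo effect algebras with $\RDP_0$}

The following implication is known from \cite{DV1}. We include a proof which is valid in any topos.

\begin{lemma}\label{rip}
A pseudo effect algebra with $\RDP_0$ has interpolation.
\end{lemma}

\begin{proof}
Let $a,b\le c,d$, with $c=ac'$ and $d=ad'$. By $\RDP_0$, we can write $b=a_1b_1$ with $a=a_1a_2$ and $b_1\le c'$. Cancelling $a_1$ in $b\le d$ gives $b_1\le a_2d'$. So $b_1=a_3b_2$ with $a_3\le a_2$ and $b_2\le d'$. By (P), $b_2\le b_1\le c'$. Hence $z=ab_2$ is defined, and $a\le z\le c,d$. Finally $a_1a_3\le a$, so (P) gives $a=v(a_1a_3)$ for some $v$. Then $z=vb$, and $b\le z$ by (P).
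\end{proof}

\begin{theorem}\label{rdpzero}
The functors $\Gamma$ and $L$ restrict to a Morita-equivalence between the theory of unital po-groups with interpolation and the theory of pseudo effect algebras with $\RDP_0$. Under this equivalence, the abelian groups correspond to the effect algebras.
\end{theorem}

\begin{proof}
Let $G$ be a unital po-group with interpolation. The identities $ab=(aba^{-1})a=b(b^{-1}ab)$ and Proposition \ref{gamma}(a) show that $\Gamma(G)$ satisfies (P). If $a\le bc$ in $\Gamma(G)$, then $1,ac^{-1}\le a,b$. For an interpolant $b'$, the element $c'=(b')^{-1}a$ satisfies $1\le c'\le c$. This proves $\RDP_0$. If $G$ is abelian, then $\Gamma(G)$ is commutative.

Conversely, let $E$ be a pseudo effect algebra with $\RDP_0$. By Lemma \ref{rip} we can form $L(E)$. If $xy$ is defined in $E$, then $xy=vx$ for some $v\in E$. Thus
\begin{equation}\label{conj}
xyx^{-1}\in E\qquad\text{whenever $xy$ is defined in $E$,}
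\end{equation}
and this element is $y$ if $E$ is commutative.

Now let $a,b\in E$ be arbitrary. Since $b\le aa^\sim$, we have $b=b_1b_2$ with $b_1\le a$ and $b_2\le a^\sim$. Then $ab_2$ is defined, and by (P) we have $a=db_1$ for some $d\in E$. In $L(E)$,
\[
aba^{-1}=(db_1d^{-1})(ab_2a^{-1}),
\]
which lies in $M(E)$ by \eqref{conj}. So conjugation by any element of $E$ maps the positive cone into itself. The same is true of conjugation by $u^{-1}$, and $E$ and $u^{-1}$ generate $L(E)$ as a monoid. Hence the cone is invariant under all conjugations, and the order is right-invariant.

If $E$ is commutative, the last display reads $aba^{-1}=b_1b_2=b$, so $L(E)$ is abelian.
\end{proof}

In $\Set$, the abelian case is Ravindran's theorem \cite{Rav}. The general case answers the question in \cite{Dv10}.

\begin{cor}
Every pseudo effect algebra with $\RDP_0$, and in particular every one with $\RDP$, is the unit interval of a unital po-group. This group can be chosen to have interpolation, and it is then unique up to isomorphism.
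\end{cor}

\subsection{Lattice-ordered groups and MV-algebras}

Let $\II^\ell$ and $\GG^\ell$ be obtained from $\II$ and $\GG$ by adding binary function symbols $\sup$ and $\inf$, with axioms saying that they are the supremum and the infimum for $\le$.

\begin{pro}\label{lattice}
The functors $\Gamma$ and $L$ give a Morita-equivalence between $\GG^\ell$ and $\II^\ell$.
\end{pro}

\begin{proof}
Let $G$ be a model of $\GG$. If $G$ is a lattice, then $\Gamma(G)$ is a sublattice.

Suppose that $\Gamma(G)$ has binary suprema. By $(\dagger)$, they are also suprema in $G$. Given $x,y\in G^+$, take chains of arrows from $1$ to $x$ and to $y$. Fill the grid as in Lemma \ref{grid}, with $c=\sup(a,b)$ at each step. By left invariance, $z_{i+1,j+1}$ is the supremum of $z_{i+1,j}$ and $z_{i,j+1}$. Hence $z_{ij}=\sup(x_i,y_j)$ by induction, and $\sup(x,y)$ exists. Left translation extends this to all $x,y\in G$. A homomorphism which preserves suprema on the unit interval preserves these grids, and hence all binary suprema.

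For infima, apply the same argument to $G$ with the reversed order and the unit $u^{-1}$. This is again a model of $\GG$, and left multiplication by $u$ identifies its unit interval, as a poset, with the order dual of $\Gamma(G)$.
\end{proof}

\begin{cor}
The theory of $\ell$-groups with strong unit, not necessarily abelian, is Morita-equivalent to the theory of pseudo MV-algebras. The restriction to abelian groups is the Morita-equivalence of \cite{CR}.
\end{cor}

\begin{proof}
By Theorem \ref{rdpzero} and Proposition \ref{lattice}, the first theory is Morita-equivalent to $\II^\ell$ together with (P) and $\RDP_0$. In $\Set$, both the models of this theory and the pseudo MV-algebras \cite{Dv02} are the unit intervals of unital $\ell$-groups.

The two structures define each other. They have the same bounds and complements, and $a\oplus b=a\cdot\inf(a^\sim,b)$. Conversely, the lattice operations are pseudo MV-terms, and $S(a,b,c)$ holds exactly when $b\le a^\sim$ and $a\oplus b=c$. That these translations preserve the axioms, preserve commutativity and are mutually inverse is expressed by regular sequents. By completeness for regular theories, it therefore holds in every topos. Finally, the commutative pseudo MV-algebras are the MV-algebras.
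\end{proof}

\subsection{Failure of the equivalence for $\RDP$}\label{s:rdp}

The functor $\Gamma$ matches groups and algebras with $\RDP_1$ by \cite{DV2}, and it does so at the level of $\RDP_0$ by Theorem \ref{rdpzero}. We show that it fails to do so for the intermediate property $\RDP$. The reason is that refinements require large centralizers, and a bounded interval imposes this requirement only on small elements.

On $\QQ^2$, write $|\cdot|$ for the maximum norm, and $v\ll w$ for strict inequality in both coordinates. The next lemma uses the standard technique of extending centralizers.

\begin{lemma}\label{central}
For each $n\ge1$ there are a countable group $G$, a surjective homomorphism $\pi:G\to\QQ^2$ and an element $t\in G$ such that:
\begin{enumerate}[(a)]
\item $\pi(t)=(n+1,-n-1)$, and the centralizer of $t$ is $\langle t\rangle$;
\item if $|\pi(g)|\le n$, then $\pi$ maps the centralizer of $g$ onto $\QQ^2$.
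\end{enumerate}
\end{lemma}

\begin{proof}
Start with the infinite cyclic group $G_0=\langle t\rangle$ and the stated value of $\pi(t)$. Suppose that a countable group $G_k$ and $\pi:G_k\to\QQ^2$ satisfy (a). For every $g\in G_k$ with $|\pi(g)|\le n$, amalgamate a copy of $\langle g\rangle\times\QQ^2$ to $G_k$ along $\langle g\rangle$. Let $G_{k+1}$ be the resulting group, and extend $\pi$ by the identity on each copy of $\QQ^2$.

By the structure theorem for trees of groups \cite[Chapter I, \S4]{Se}, $G_k$ embeds in $G_{k+1}$, and $G_{k+1}$ acts on a tree with a vertex $o$ whose stabilizer is $G_k$. The stabilizers of the edges at $o$ are the groups $h\langle g\rangle h^{-1}$, with $h\in G_k$ and $g$ as above.

Suppose that $t$ lies in such a group. Then $hgh^{-1}$ commutes with $t$, so it is a power of $t$. Since $|\pi(g)|\le n$, this forces $g=1$ and hence $t=1$, a contradiction. Thus $t$ fixes no edge at $o$, and $o$ is its only fixed vertex. Every element commuting with $t$ therefore fixes $o$ and lies in $G_k$. So (a) holds in $G_{k+1}$.

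The union $G=\bigcup_kG_k$ satisfies (a) and (b). Surjectivity is the case $g=1$ of (b).
\end{proof}

\begin{theorem}\label{rdp}
\begin{enumerate}[(i)]
\item There is a countable pseudo effect algebra with $\RDP$ which is not isomorphic to $\Gamma(H)$ for any unital po-group $H$ with $\RDP$.
\item The class of algebras isomorphic to unit intervals of unital po-groups with $\RDP$ is axiomatized by regular sequents, but not by finitely many first-order sentences.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that a unital po-group satisfies $\rho_n$ if every equality $a_1a_2=b_1b_2$ with $1\le a_i,b_j\le u^n$ has a refinement in the positive cone. These conditions become stronger as $n$ grows, and $\RDP$ is their conjunction. For each $n\ge1$ we construct a countable unital po-group with interpolation which satisfies $\rho_n$ but not $\RDP$.

Take $G$, $\pi$ and $t$ from Lemma \ref{central}. Put $x\le y$ if $x=y$ or $\pi(x)\ll\pi(y)$, and choose $u$ with $\pi(u)=(1,1)$. This makes $G$ a unital po-group. To check interpolation, let $a,b\le c,d$. If one of $a,b$ equals one of $c,d$, it is an interpolant. Otherwise the surjectivity of $\pi$ gives $z$ with $\pi(a),\pi(b)\ll\pi(z)\ll\pi(c),\pi(d)$.

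\emph{The group satisfies $\rho_n$.} Let $a_1a_2=b_1b_2$ with all four elements between $1$ and $u^n$. If some $a_i$ is $1$, take $(1,1)$ as row $i$ of $(c_{ij})$ and $(b_1,b_2)$ as the other row. The case $b_j=1$ is symmetric. Otherwise all four elements have images $\gg0$. Put
\[
g=a_1^{-1}b_1=a_2b_2^{-1}.
\]
Then $|\pi(g)|\le n$. Since $a_1g=b_1$ and $gb_2=a_2$, we also have $0,-\pi(g)\ll\pi(a_1),\pi(b_2)$. By Lemma \ref{central}(b), there is $x$ commuting with $g$ such that
\[
0,-\pi(g)\ll\pi(x)\ll\pi(a_1),\pi(b_2).
\]
The positive elements $c_{11}=a_1x^{-1}$, $c_{12}=x$, $c_{21}=xg$ and $c_{22}=x^{-1}b_2$ form a refinement.

\emph{The group does not have $\RDP$.} Choose $a$ with $\pi(a)=(n+2,n+2)$. The elements $a_1=b_2=a$, $a_2=ta$ and $b_1=at$ are positive, and $a_1a_2=b_1b_2$. A refinement would give
\[
c_{12}^{-1}c_{21}=a_1^{-1}b_1=t=a_2b_2^{-1}=c_{21}c_{12}^{-1}.
\]
Then $c_{12}$ and $c_{21}$ commute with $t$, so they lie in $\langle t\rangle\cap G^+=\{1\}$. This gives $t=1$, which is false.

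(i) Let $E=\Gamma(G)$. It is a pseudo effect algebra by Theorem \ref{rdpzero}, and it has $\RDP$ by $\rho_1$ and Proposition \ref{gamma}(a). A unital po-group $H$ with $\RDP$ has interpolation \cite[Proposition 4.2]{DV1}. So $E\cong\Gamma(H)$ would imply $H\cong G$ by Theorem \ref{main}, which is impossible.

(ii) In a unital po-group with interpolation, the elements between $1$ and $u^n$ are exactly the products of $n$ elements of the unit interval. The entries of a refinement in $\rho_n$ are also between $1$ and $u^n$. By Remark \ref{rem}(a), $\rho_n$ is therefore expressed by a regular sequent $\sigma_n$ about the unit interval. By Theorem \ref{rdpzero}, the class in question is axiomatized by the theory of pseudo effect algebras with $\RDP_0$ together with all the $\sigma_n$. If it were finitely axiomatizable, finitely many of the $\sigma_n$ would suffice, by compactness. The groups constructed above show that they do not.
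\end{proof}

The algebra in (i) does not have $\RDP_1$, by \cite{DV2}. Nor is it a lattice, by Proposition \ref{lattice}, since $\ell$-groups have $\RDP$. It is thus covered by Theorem \ref{main} but by none of the earlier representation theorems recalled in the introduction.

\section{Appendix: topos-theoretic background}\label{s:back}

We have used the following standard facts, for which we refer to \cite[Part D]{El} and \cite{Car}.

A formula is \emph{regular} if it is built from atomic formulae by finite conjunctions and existential quantification, and \emph{geometric} if arbitrary disjunctions are allowed as well. A regular sequent which holds in all set-based models of a regular theory is provable in that theory, and so holds in its models in every topos. A structure in the topos of sheaves on a space is a model of a geometric theory exactly when all its stalks are.

Every topos interprets intuitionistic higher-order logic. In particular it has quotients and power objects, so the monoid $M(E)$ and the object of ideals of $E\times M(E)$ exist. Its natural numbers object is the countable coproduct of copies of the terminal object. Hence the disjunction in (G4) agrees with internal existential quantification over $n$.

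Two geometric theories are \emph{Morita-equivalent} if their classifying toposes are equivalent. This amounts to a family of equivalences between their categories of models in all toposes, compatible with inverse image functors. A \emph{quotient} of a theory is an extension by geometric sequents over the same signature. The duality theorem of \cite{Car} puts the quotients, up to provable equivalence, in bijection with the subtoposes of the classifying topos.

\section{Conclusions and future directions}

An ordered group with a normal strong unit can be recovered from its unit interval, in any topos, as soon as its order has interpolation. Among regular conditions on the order of the interval, no weaker one guarantees that a group exists. Together with \cite{DV2}, our results decide the equivalence at every level of the Dvure\v{c}enskij--Vetterlein hierarchy. It holds for $\RDP_2$, $\RDP_1$ and $\RDP_0$, it holds for interpolation once one-sided orders are admitted, and it fails for $\RDP$.

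Our construction relies on cancellation in the interval, so it does not cover Abbadini's equivalence for commutative $\ell$-monoids \cite{Ab}. We do not know whether the two results have a common generalization to ordered monoids with interpolation.

\end{document}
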